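\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\C{\mathbb C}
\newcommand\g{\mathfrak g}
\newcommand\om{\omega}
\newcommand\eps{\varepsilon}
\newcommand\de{\delta}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\lam{\lambda}
\newcommand\ze{\zeta}
\newcommand\na{\nabla}
\newcommand\dd{\partial}
\newcommand\wo{\setminus}
\newcommand\sub{\subseteq}
\newcommand\lan{\langle}
\newcommand\ran{\rangle}
\newcommand\BM{\overline M}
\newcommand\F{\mathcal F}
\newcommand\LL{\mathcal L}
\newcommand\loc{{\operatorname{loc}}}
\newcommand\diam{\operatorname{diam}}
\renewcommand\phi{\varphi}

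\title[Bubbling for vortices at singular levels]{Bubbling for Symplectic Vortices over the Plane at Singular Levels of the Momentum Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a compact connected Lie group act on a symplectic manifold $M$ with momentum map $\mu$. F.~Ziltener proved a bubbling theorem for symplectic vortices over $\C$, assuming that the action on $\mu^{-1}(0)$ is free and that $M$ is aspherical. We prove such a theorem without either assumption. In particular, $0$ may be a singular value of $\mu$, and the stabilizers are arbitrary.

The limit is a stable map made of vortices over $\C$, holomorphic spheres in $M$, and holomorphic spheres in the stratified symplectic quotient. No energy is lost and no necks form. Where the stabilizers are finite, the convergence to the spheres in the quotient is in $C^\infty$, which settles a question of Ziltener. The main tool is an isoperimetric inequality for the invariant symplectic action that holds near orbits of every type.
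\end{abstract}

\maketitle
\tableofcontents

\section{Motivation and main results}

\subsection{Symplectic vortices and the quantum Kirwan map}
Let $(M,\om)$ be a symplectic manifold without boundary and $G$ a compact connected Lie group acting on it with an equivariant momentum map $\mu$. We identify the Lie algebra $\g$ with its dual by an invariant inner product. We write $L_x:\g\to T_xM$ for the infinitesimal action, so that $d\lan\mu,\xi\ran=\om(L\xi,\cdot)$. We fix an invariant $\om$-compatible almost complex structure $J$, and use the metric $\om(\cdot,J\cdot)$ on $M$ and the induced distance on $M/G$. The symplectic quotient is $\BM:=\mu^{-1}(0)/G$.

All $G$-bundles over $\C$ are trivial, so we work with smooth pairs $w=(A,u)$, where $A=\Phi\,ds+\Psi\,dt$ is a $\g$-valued one-form and $u$ is a map to $M$. The components of $d_Au=du+L_uA$ are $v_s=\dd_su+L_u\Phi$ and $v_t=\dd_tu+L_u\Psi$. The pair is a \emph{vortex} \cite{CGS,Mu} if
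\begin{equation}\label{eq:vortex}
v_t=Jv_s,\qquad \dd_s\Psi-\dd_t\Phi+[\Phi,\Psi]+\mu(u)=0.
\end{equation}
Its energy density and its energy on a set $X$ are
\[e_w:=|v_s|^2+|\mu(u)|^2,\qquad E(w,X):=\int_Xe_w\,ds\,dt.\]
We write $E(w)$ for the total energy and $\bar u$ for the map to $M/G$ induced by $u$.

Following a proposal of D.~A.~Salamon, one counts vortices over $\C$ in order to deform the Kirwan map into a map between quantum cohomologies \cite{GS,Zi2,Wo}. This requires a compactification of the space of such vortices. It is provided by the bubbling theorem of \cite{Zi2} under four assumptions: $G$ acts freely on $\mu^{-1}(0)$, $\mu$ is proper, $M$ is aspherical, and $M$ is convex at $\infty$.

The first assumption excludes the walls across which the quotient changes. It also excludes natural levels, such as $0$ for the diagonal action of $\mathrm{SO}(3)$ on a product of an even number of equal spheres. Vortices behave differently at singular levels. For example, in the gauged $O(3)$ sigma model, where $M=S^2$ and $0$ is an extremal value of $\mu$, their flux ranges over an interval \cite{Sch}.

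\subsection{Bubbling for vortices over the plane}
The main result of this article makes no assumption on the action.

\begin{thm}[Bubbling]\label{thm:bubb}
Let $K\sub M$ be compact and $k\geq0$. For $\nu\in\mathbb N$ let $w_\nu$ be a vortex over $\C$ with image in $K$, and let $z_1^\nu,\dots,z_k^\nu\in\C$ be distinct points. Assume that $E(w_\nu)>0$ for all $\nu$ and that $\sup_\nu E(w_\nu)<\infty$. Then a subsequence of $(w_\nu,z_0^\nu:=\infty,z_1^\nu,\dots,z_k^\nu)$ converges to a genus $0$ stable map whose components are vortices over $\C$, $J$-holomorphic spheres in $M$, and holomorphic spheres in the stratified space $\BM$.
\end{thm}

The terms are explained in Definitions \ref{defi:sphere}, \ref{defi:st} and \ref{defi:conv}. Convergence includes the energy identity and the absence of necks. It also includes $C^\infty$-convergence to the spheres in $\BM$ wherever the stabilizers are finite.

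As in \cite{CGMS,Zi2}, we call $M$ \emph{convex at $\infty$} if there is a proper invariant smooth function $f:M\to[0,\infty)$ such that, at all points $x$ outside a compact set,
\[\na^2f(v,v)+\na^2f(Jv,Jv)\geq0\quad\forall v\in T_xM,\qquad df(JL_x\mu(x))\geq0.\]

\begin{cor}\label{cor:convex}
Assume that $M$ is convex at $\infty$ and $\mu^{-1}(0)$ is compact. Then Theorem \ref{thm:bubb} holds for all sequences of vortices whose images have compact closure, without the assumption of a common set $K$.
\end{cor}

This covers every closed Hamiltonian $G$-manifold and every linear action with proper momentum map, at every central level. The following result is needed to make sense of stable maps.

\begin{thm}[Energy gap and continuity at $\infty$]\label{thm:infty}
For every compact $K\sub M$ there exists $\hbar>0$ such that every vortex $w$ over $\C$ with image in $K$ has the following properties.
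\begin{enumerate}[(i)]
\item Either $E(w)=0$ or $E(w)\geq\hbar$.
\item If $E(w)<\infty$, then $E(w,\C\wo B_r)=O(r^{-\de})$ for some $\de>0$. Moreover, $\bar u$ extends continuously to $S^2=\C\cup\{\infty\}$, and $\bar u(\infty)\in\BM$.
\end{enumerate}
\end{thm}

We outline the proof of Theorem \ref{thm:bubb}. At a free level, small energy on a disk of any radius $R$ implies that $e_w\leq CE/R^2$ at the center. At a singular level this is false for large $R$ (Remark \ref{rmk:fail}), and we replace it by a H\"older estimate. The basic inequality is
\begin{equation}\label{eq:idea}
|\text{action of a short loop}|\leq C\big(\text{twisted length}^2+\min|\mu|\big).
\end{equation}
The momentum map enters \eqref{eq:idea} linearly, whereas it enters the known inequalities for free actions quadratically. For a vortex on a circle of radius $r$, this costs only an additional term $r^{-2}$. That term is small enough to give power decay of the energy on disks and annuli.

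After zooming out, the maps $\bar u_\nu$ therefore converge uniformly away from finitely many points. We do not try to make the connections converge. Instead we compose the maps with invariant polynomials on symplectic slices, and apply a similarity principle. This shows that the limit stays in a single stratum outside a countable set, and it identifies the limit of the energy measures.

\subsection{Remarks, related work, organization}

\begin{rmk}[The free aspherical case]
Under the hypotheses of \cite{Zi2} the spheres in $M$ are constant, and the spheres in $\BM$ are ordinary smooth holomorphic spheres. Corollary \ref{cor:convex} then gives the bubbling theorem of \cite{Zi2}, with $C^\infty$-convergence to the spheres in $\BM$ in place of $C^1$-convergence. Whether this is possible was left open in \cite[Section 2.2]{Zi2}.
\end{rmk}

\begin{rmk}[Failure of the pointwise estimate]\label{rmk:fail}
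Let $S^1$ act on $\C^2$ with weights $(1,-1)$, and take the level through the origin. A map $u=(ze^{\phi},e^{-\phi})$ belongs to a vortex $w$ if $\psi:=2\phi+\log|z|$ solves $\Delta\psi=2|z|\sinh\psi$ away from $0$ and $\phi$ is smooth. The fiducial solution of \cite{MSWW} is a radial such $\psi$ with exponential decay. For it we have $|u|^2=O(1+|z|)$ and $E(w,B_r)=O(r)$.

The map $z\mapsto\eta u(\eta z)$ belongs to a vortex for every $\eta>0$. Fix a small $c>0$ and let $\eta\to0$. On the disk of radius $R=c\eta^{-3}$ this vortex has bounded image and energy $O(c)$. However, $R^2$ times its energy density at $0$ equals $c^2\eta^{-2}e_w(0)$, which is unbounded. This example is not used below.
\end{rmk}

\begin{rmk}[Scope]
We show that a limit sphere in $\BM$ leaves its stratum only on a closed countable set. We do not claim that this set is always finite. We also do not treat Fredholm theory, or the quantum Kirwan map itself, at singular levels.
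\end{rmk}

\subsubsection*{Related work}
The adiabatic limit of the vortex equations at a free level was analyzed by R.~Gaio and D.~A.~Salamon \cite{GS}. The method of deriving decay from an isoperimetric inequality for an equivariant action is due to them, and was sharpened by Ziltener \cite{Zi1}.

Holomorphic spheres in the fibers were incorporated for closed domains by I.~Mundet i Riera and G.~Tian \cite{Mu,MT} for $G=S^1$, and by A.~Ott \cite{Ott} in general. D.~Wang and G.~Xu \cite{WX} treated the adiabatic limit over the disk at a free level, without asphericity. Thus removing asphericity alone needs no new idea, as Ziltener already indicated.

Finite stabilizers were allowed by S.~Venugopalan and C.~Woodward \cite{VW} and by B.~Chen, B.-L.~Wang and R.~Wang \cite{CWW} in their results on the behavior at $\infty$. They were also allowed by Woodward \cite{Wo} in the algebraic setting. For linear circle actions, including singular levels, A.~Doan \cite{Do} proved smooth convergence in the adiabatic limit away from finitely many points, using Kazdan--Warner equations. We know of no earlier bubble tree theorem for vortices over $\C$ that allows stabilizers of positive dimension in $\mu^{-1}(0)$.

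We also use several classical devices: Morrey's Dirichlet growth argument, the Carleman similarity principle (compare \cite{FHS}), soft rescaling as in \cite[Section 4.7]{MS}, and the selection of a maximal family of bubbles, in the spirit of \cite{BC}.

\subsubsection*{Organization}
Sections \ref{sec:stable} and \ref{sec:conv} contain the definitions. Section \ref{sec:decay} contains the estimates on disks and annuli and the proof of Theorem \ref{thm:infty}. Limits at a single scale are constructed in Section \ref{sec:comp}, and Section \ref{sec:soft} shows how to find bubbles. Theorem \ref{thm:bubb} and Corollary \ref{cor:convex} are proved in Section \ref{sec:proof}. The appendix contains the auxiliary results, among them the isoperimetric inequality. It does not rely on Sections \ref{sec:conv}--\ref{sec:proof}.

\section{Bubbling for vortices over the plane}

From now on we fix a compact set $K\sub M$. We may assume that it is $G$-invariant, and all vortices take values in it. Unless stated otherwise, constants depend only on $K$ and on the structures on $M$.

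\subsection{Stable maps}\label{sec:stable}
The orbit of a point $y\in\mu^{-1}(0)$ is isotropic. Hence there is an orthogonal splitting
\begin{equation}\label{eq:split}
T_yM=L_y\g\oplus JL_y\g\oplus V_y'\oplus V_y'',
\end{equation}
where $V_y'$ consists of the vectors that are orthogonal to the first two summands and fixed by the stabilizer $G_y$. Both $V'_y$ and $V''_y$ are complex subspaces.

Let $M^0_{(H)}$ be the set of points of $\mu^{-1}(0)$ whose stabilizer is conjugate to $H$. By R.~Sjamaar and E.~Lerman \cite[Section 2]{SL}, it is a submanifold with tangent spaces $L_y\g\oplus V_y'$, and $\om$ descends to a symplectic form $\bar\om$ on the manifold $\BM_{(H)}:=M^0_{(H)}/G$. The restriction of $J$ to $V'$ defines an $\bar\om$-compatible almost complex structure $\bar J$ on $\BM_{(H)}$. The connected components of the manifolds $\BM_{(H)}$ are the \emph{strata} of $\BM$.

\begin{defi}[Holomorphic sphere in $\BM$]\label{defi:sphere}
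A continuous map $\bar u:S^2\to\BM$ is a \emph{holomorphic sphere} if there is a closed countable set $Y\sub S^2$ such that $\bar u|_{S^2\wo Y}$ is a smooth $\bar J$-holomorphic map into one stratum, and
\[E(\bar u):=\int_{S^2\wo Y}\bar u^*\bar\om<\infty.\]
\end{defi}

The complement of $Y$ is connected and dense. Therefore $E(\bar u)=0$ if and only if $\bar u$ is constant.

\begin{defi}[Stable map]\label{defi:st}
A \emph{stable map with $k+1$ marked points} consists of the following data:
\begin{itemize}
\item a finite tree $T=T_0\sqcup T_1\sqcup T_\infty$ with a root $\al_0$;
\item a $J$-holomorphic sphere $u_\al:S^2\to M$ for each $\al\in T_0$;
\item a finite energy vortex $w_\al=(A_\al,u_\al)$ over $\C$, whose image has compact closure, for each $\al\in T_1$;
\item a holomorphic sphere $\bar u_\al$ in $\BM$ for each $\al\in T_\infty$;
\item a nodal point $z_{\al\be}\in\C$ for each child $\be$ of each vertex $\al$, and marked points $(\al_i,z_i)\in T\times\C$ for $i=1,\dots,k$.
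\end{itemize}
The point $\infty$ of a component is the node that joins it to its parent. On the root it is the marked point $z_0$. We write $E_\al$ for the energy of the component $\al$, and require the following.
\begin{enumerate}[(i)]
\item\textbf{(Combinatorics)} The root lies in $T_1\cup T_\infty$. Parents of vertices in $T_0$ lie in $T_0\cup T_1$. Parents of vertices in $T_1\cup T_\infty$ lie in $T_\infty$.
\item\textbf{(Special points)} On each component the nodal and marked points are distinct.
\item\textbf{(Connectedness)} Let $\be$ be a child of $\al$. If $\be\in T_0$, then $u_\be(\infty)=u_\al(z_{\al\be})$ in $M$. Otherwise $\bar u_\be(\infty)=\bar u_\al(z_{\al\be})$ in $\BM$.
\item\textbf{(Stability)} A component with $E_\al=0$ has at least one special point in $\C$ if $\al\in T_1$, and at least two otherwise.
\end{enumerate}
\end{defi}

The combinatorial conditions are those of \cite{Zi2}. We denote by $Z_\al\sub\C$ the set of those points $z_{\al\be}$ for which $\be$ or one of its descendants has positive energy.

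\subsection{Convergence to a stable map}\label{sec:conv}
A \emph{frame} is a sequence of maps $\phi^\nu(z)=a^\nu+r^\nu z$ with $a^\nu\in\C$ and $r^\nu>0$. We also write it as $\phi=(a^\nu,r^\nu)$. We write $\phi\prec\phi'$, and say that $\phi$ \emph{sits at} $p$ in $\phi'$, if
\[r^\nu/r'^\nu\to0,\qquad(a^\nu-a'^\nu)/r'^\nu\to p\in\C.\]

\begin{defi}[Convergence]\label{defi:conv}
The sequence $(w_\nu,\infty,z_1^\nu,\dots,z_k^\nu)$ \emph{converges} to a stable map if there are frames $\phi_\al=(a_\al^\nu,r_\al^\nu)$ for $\al\in T$, and gauge transformations $g_\al^\nu$ for $\al\in T_1$, with the following properties.
\begin{enumerate}[(i)]
\item We have $r_\al^\nu\to0$ for $\al\in T_0$, $r_\al^\nu=1$ for $\al\in T_1$, and $r_\al^\nu\to\infty$ for $\al\in T_\infty$. If $\be$ is a child of $\al$, then $\phi_\be$ sits at $z_{\al\be}$ in $\phi_\al$. Moreover, $(\phi^\nu_{\al_i})^{-1}(z_i^\nu)\to z_i$.
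\item For $\al\in T_1$ the pairs $(\phi_\al^\nu)^*(g_\al^\nu)^*w_\nu$ converge to $w_\al$ in $C^\infty_\loc(\C\wo Z_\al)$, and their connections converge in $C^0_\loc(\C)$.
\item If $\be\in T_0$ is a descendant of $\al\in T_1$, then $((g_\al^\nu)^{-1}u_\nu)\circ\phi_\be^\nu\to u_\be$ in $C^1_\loc(\C\wo Z_\be)$.
\item For $\al\in T_\infty$ we have $\bar u_\nu\circ\phi_\al^\nu\to\bar u_\al$ in $C^0_\loc(\C\wo Z_\al)$. For every smooth invariant function $f$ on $M$, the functions $f\circ\bar u_\nu\circ\phi_\al^\nu$ converge in $C^\infty$ near every point of $\C\wo Z_\al$ at which $\bar u_\al$ has finite stabilizers.
\item\textbf{(Energy)} $E(w_\nu)\to\sum_{\al\in T}E_\al$.
\item\textbf{(Necks)} For $\be\in T$ with parent $\al$ let
\begin{equation}\label{eq:neck}
N_\be^\nu(t):=\big\{z\ \big|\ e^tr_\be^\nu<|z-a_\be^\nu|<e^{-t}r_\al^\nu\big\},
\end{equation}
where the upper bound is omitted if $\be$ is the root. Then
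\[\lim_{t\to\infty}\limsup_{\nu\to\infty}\diam\bar u_\nu(N_\be^\nu(t))=0.\]
\end{enumerate}
\end{defi}

Where the stabilizers are trivial, $M/G$ is a manifold, and (iv) means $C^\infty$-convergence of maps into it.

\subsection{Energy decay and concentration near ends}\label{sec:decay}
We use the constant $\hbar_0$ of Lemma \ref{le:mean}. We also use the sets $K_i$, the one-forms $\lam_i$ and the constant $\de_0$ of Appendix \ref{sec:action}. The following result replaces the mean value inequality on large disks.

\begin{prop}[Disks of small energy]\label{prop:disk}
There exist $\hbar_1,\de,C>0$ with the following property. Let $R>0$, and let $w$ be a vortex over $B_{5R}(z)$ with $E:=E(w)\leq\hbar_1$. Then
\begin{equation}\label{eq:osc}
\diam\bar u(B_R(z))\leq CE^{1/4}.
\end{equation}
If $R\geq1$, then also
\begin{equation}\label{eq:decay}
E(w,B_r(z))\leq(r/R)^\de E+r^{-2},\qquad\forall r\in(0,R].
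\end{equation}
\end{prop}

The isoperimetric inequality can be applied on a disk only once its image is known to be small. We obtain this by induction over the radius.

\begin{proof}\setcounter{claim}{0}
We take $\hbar_1\leq\min\{\hbar_0,1\}$. If $R<1$, then Lemma \ref{le:mean} gives $e_w\leq CE/R^2$ on $B_R(z)$, and \eqref{eq:osc} follows. Let $R\geq1$ and $D:=B_{4R}(z)$. By the same lemma,
\begin{equation}\label{eq:unit}
e_w\leq CE\quad\text{on }D.
\end{equation}
In particular $|\mu(u)|\leq\de_0$ on $D$, if $\hbar_1$ is small.

\begin{claim}\label{cl:morrey}
If $B_\rho(\ze)\sub D$ and $\diam\bar u(B_\rho(\ze))\leq\de_0$, then for $0<r\leq\rho$ we have $E(w,B_r(\ze))\leq(r/\rho)^\de E+r^{-2}$.
\end{claim}

Indeed, $u$ maps this disk into some $K_i$. By \eqref{eq:exact}, the number $f(s):=E(w,B_{e^s}(\ze))$ is the integral of $\lam_i(d_Au)$ over the boundary circle. Proposition \ref{prop:iso} gives $f\leq C(f'+e^{-2s})$. With $\de:=\min\{1/C,1/2\}$ we obtain $(e^{-\de s}f)'\geq-e^{-(2+\de)s}$. Integrating from $\log r$ to $\log\rho$ proves the claim.

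\begin{claim}\label{cl:holder}
There is a constant $C_1$, independent of $\hbar_1$, with the following property. Let $B_{2\rho}(\ze)\sub D$, and assume that $\rho\leq1$ or $\diam\bar u(B_{2\rho}(\ze))\leq\de_0$. Then $\diam\bar u(B_\rho(\ze))\leq C_1E^{1/4}$.
\end{claim}

For $\rho\leq1$ this follows from \eqref{eq:unit}. Let $\rho>1$, and let $F$ be the composition of $\bar u$ with the distance from some orbit in its image. Then $|dF|^2\leq e_w$ almost everywhere. Fix $\ze'\in B_\rho(\ze)$ and put $r_j:=2^{-j}\rho$. Since $\min\{E,r^{-2}\}\leq E^{1/2}r^{-1}$, Claim \ref{cl:morrey} gives
\[E(w,B_{r_j}(\ze'))\leq2^{-j\de}E+E^{1/2}r_j^{-1}.\]
By Poincar\'e's inequality, the averages of $F$ over $B_{r_j}(\ze')$ and $B_{r_{j+1}}(\ze')$ differ by at most a constant times the square root of this bound. We sum over those $j$ with $r_j>1$, and use \eqref{eq:unit} on the first disk of radius at most $1$. This shows that $F(\ze')$ is within $CE^{1/4}$ of the average over $B_\rho(\ze')$. That average is within $CE^{1/2}$ of the average over $B_{2\rho}(\ze)$, which does not depend on $\ze'$. Claim \ref{cl:holder} follows.

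\smallskip
We shrink $\hbar_1$ so that $8C_1\hbar_1^{1/4}\leq\de_0$. Consider the assertion
\[\mathrm P(\rho):\qquad\diam\bar u(B_\rho(\ze))\leq C_1E^{1/4}\ \text{ whenever }B_{4\rho}(\ze)\sub D.\]
It holds for $\rho\leq1$. Assume $\mathrm P(\rho)$, and let $B_{8\rho}(\ze)\sub D$. Then $\mathrm P(\rho)$ applies at every center in $B_{4\rho}(\ze)$. Subdividing segments, we get $\diam\bar u(B_{4\rho}(\ze))\leq8C_1E^{1/4}\leq\de_0$. Now Claim \ref{cl:holder} gives $\mathrm P(2\rho)$. Hence $\mathrm P(\rho)$ holds for all $\rho$. The case $\rho=R$ is \eqref{eq:osc}, and Claim \ref{cl:morrey} then gives \eqref{eq:decay}.
\end{proof}

For $-\infty\leq s<s'\leq\infty$ we write $N(s,s'):=\{e^s<|z|<e^{s'}\}$.

\begin{prop}[Energy concentration near ends]\label{prop:neck}
There exists a positive constant $\hbar\leq\hbar_1$ such that for all $E_0,\Lambda>0$ there are $C,\de,t_0>0$ with the following property. Let $w$ be a vortex over $N(s_-,s_+)$ with $E(w)\leq E_0$, such that every annulus $N(s,s+1)\sub N(s_-,s_+)$ has energy at most $\hbar$. Assume that either
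\[\text{(a) }\ s_-\geq0,\qquad\text{or}\qquad\text{(b) }\ s_+\leq0\ \text{ and }\ |A|\leq\Lambda.\]
Then for $t\geq t_0$ the annulus $N_t:=N(s_-+t,s_+-t)$ satisfies
\[E(w,N_t)\leq Ce^{-\de t},\qquad\diam\bar u(N_t)\leq Ce^{-\de t/4}.\]
In case (b) the second bound also holds for $\diam u(N_t)$.
\end{prop}

\begin{proof}
By exhaustion we may assume that $s_\pm$ are finite. The disk $B_{|z|/3}(z)$ lies in $N(\log|z|-\frac12,\log|z|+\frac12)$. We apply Proposition \ref{prop:disk} to such disks. For $s_-+2\leq s\leq s_+-2$ this gives
\begin{equation}\label{eq:ring}
\diam\bar u(N(s-1,s+1))\leq CE(w,N(s-2,s+2))^{1/4},
\end{equation}
with $C$ depending only on $K$. In case (a), Lemma \ref{le:mean} gives $|\mu(u)|^2\leq C\hbar$ on $N(s-1,s+1)$. In case (b), it gives
\begin{equation}\label{eq:ringb}
|z|\,|du(z)|\leq C\big(E(w,N(s-2,s+2))^{1/2}+\Lambda e^s\big)\quad\text{on }N(s-1,s+1).
\end{equation}

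Let $h(s):=\int_0^{2\pi}e^{2s}e_w(e^{s+i\theta})\,d\theta$. We show that if $\hbar$ is small and $t_1$ is large, then $h$ has a primitive $a$ on $[s_-+t_1,s_+-t_1]$ satisfying
\begin{equation}\label{eq:action}
|a(s)|\leq C\big(h(s)+e^{-|s|}\big).
\end{equation}

\textbf{Case (a).} For each $\sigma$ in this interval, $u$ maps $N(\sigma-1,\sigma+1)$ into some $K_i$, by \eqref{eq:ring}. For $|s-\sigma|<1$ let $a_\sigma(s)$ be the integral of $\lam_i(d_Au)$ over the circle of radius $e^s$. By \eqref{eq:exact} we have $a_\sigma'=h$. If $|\sigma-\sigma'|\leq1$, then the common domain of $a_\sigma$ and $a_{\sigma'}$ has length at least $1$, so it contains a point where $h\leq\hbar$. The two functions agree at that point by Proposition \ref{prop:iso}, and hence on their common domain. Thus $a(s):=a_s(s)$ is a primitive of $h$. Proposition \ref{prop:iso} also gives \eqref{eq:action}.

\textbf{Case (b).} By \eqref{eq:ringb}, the restriction of $u$ to the circle of radius $e^s$ is a short loop. Its length is at most $C(h(s)^{1/2}+\Lambda e^s)$. We choose a filling disk $D_s$ in a small geodesic ball, with area bounded by a constant times the square of this length, and define
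\[a(s):=\int_{D_s}\om-\int_{|z|=e^s}\lan\mu(u),A\ran.\]
Since $\om$ is exact on small balls, \eqref{eq:energy} and Stokes' theorem give $a'=h$. The second integral is $O(\Lambda e^s)$, so \eqref{eq:action} holds.

\smallskip
In both cases $|s|\geq t$ for $s\in[s_-+t,s_+-t]$. For $t_1\leq t<(s_+-s_-)/2$, the function $f(t):=E(w,N_t)$ therefore satisfies
\[f(t)=a(s_+-t)-a(s_-+t)\leq C\big(-f'(t)+e^{-t}\big).\]
With $\de:=\min\{1/C,1/2\}$ we get $(e^{\de t}f)'\leq e^{-t/2}$. This proves the energy bound.

Finally, $N_t$ is covered by annuli $N(s-1,s+1)$ for which $s$ has distance $t+j$ from the nearer of $s_\pm$, where $j=0,1,\dots$. For these, $N(s-2,s+2)\sub N_{t+j-2}$. Summing \eqref{eq:ring}, respectively \eqref{eq:ringb}, over $j$ proves the diameter bounds.
\end{proof}

We fix this constant $\hbar$ for the rest of the article.

\begin{proof}[Proof of Theorem \ref{thm:infty}]
If $E(w)\leq\hbar$, we let $R\to\infty$ in \eqref{eq:decay}. This gives $E(w,B_r)\leq r^{-2}$ for all $r$, so $E(w)=0$. If $E(w)<\infty$, then Proposition \ref{prop:neck}(a) applies with $s_+=\infty$ and $s_-$ large. It gives the decay of the energy and the existence of $\bar u(\infty)$. This limit lies in $\BM$, because $\mu(u)\in L^2(\C)$.
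\end{proof}

\subsection{Compactness modulo bubbling and gauge}\label{sec:comp}
Let $w_\nu$ be as in Theorem \ref{thm:bubb}, and put $m_\nu:=e_{w_\nu}\,ds\,dt$. Let $\phi=(a^\nu,r^\nu)$ be a frame. After passing to a subsequence, $r^\nu$ converges in $[0,\infty]$, and the measures $(\phi^\nu)^*m_\nu$ converge weakly on compact subsets of $\C$ to a finite measure $m$. We call $m$ the \emph{limit measure} of $\phi$. If $r^\nu$ has a finite positive limit, we may normalize the frame so that $r^\nu=1$.

\begin{prop}[Compactness modulo bubbling and gauge]\label{prop:cpt}
Every atom of $m$ has mass at least $\hbar$. Let $Z$ be the finite set of atoms and $\Omega:=\C\wo Z$. After passing to a subsequence, the following statements hold.
\begin{enumerate}[(i)]
\item Let $r^\nu=1$. Up to gauge, $(\phi^\nu)^*w_\nu$ converges in $C^\infty_\loc(\Omega)$ to a vortex $w$ over $\C$. The connections are bounded in $W^{1,4}_\loc(\C)$ and converge in $C^0_\loc(\C)$. On $\Omega$ we have $m=e_w\,ds\,dt$.
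\item Let $r^\nu\to0$, and assume that $A_\nu$ is bounded in $W^{1,4}(B_1(a^\nu))$. Then $u_\nu\circ\phi^\nu$ converges in $C^1_\loc(\Omega)$ to a $J$-holomorphic sphere $u$ in $M$. On $\Omega$ we have $m=u^*\om$.
\item Let $r^\nu\to\infty$. Then $\bar u_\nu\circ\phi^\nu$ converges in $C^0_\loc(\Omega)$ to a map $\bar u:\Omega\to\BM$. There is a countable set $Y$, closed in $\Omega$, such that $\bar u|_{\Omega\wo Y}$ is a smooth $\bar J$-holomorphic map into one stratum. We have $m=\bar u^*\bar\om$ on $\Omega\wo Y$, and $m(Y)=0$.
\item In the situation of (iii), let $\ze\in\Omega$ be a point at which $\bar u$ has finite stabilizers. Then on some disk around $\ze$, in suitable gauges and for large $\nu$, the pairs $(\phi^\nu)^*w_\nu$ and the functions $(r^\nu)^2\mu(u_\nu\circ\phi^\nu)$ are bounded in $C^j$ for every $j$.
\end{enumerate}
\end{prop}

Statements (i) and (ii) are local versions of results in \cite{CGMS,Ott}. We include their proofs because our hypotheses are different.

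\begin{proof}\setcounter{claim}{0}
\textbf{Atoms.} Let $m(\{\ze\})<\hbar$. Choose $\rho>0$ with $m(\bar B_{6\rho}(\ze))<\hbar$. If $r^\nu$ is bounded, Lemma \ref{le:mean} bounds the densities of $(\phi^\nu)^*m_\nu$ near $\ze$. If $r^\nu\to\infty$, we apply \eqref{eq:decay} with $R=\rho r^\nu$. For large $\nu$, all $\ze'\in B_\rho(\ze)$ and all $t\leq\rho$, it gives
\begin{equation}\label{eq:morrey}
m_\nu\big(\phi^\nu(B_t(\ze'))\big)\leq(t/\rho)^\de\hbar+(tr^\nu)^{-2}.
\end{equation}
Hence $m(B_t(\ze'))\leq(t/\rho)^\de\hbar$. In either case $\ze$ is not an atom.

\smallskip
\textbf{We prove (i).} We may assume that $a^\nu=0$. Cover $\C$ by a locally finite family of small disks $D_i$, such that each point of $Z$ lies in the closure of only one of them. The curvatures are bounded by $\max_K|\mu|$. By Uhlenbeck's gauge theorem \cite[Theorem B]{We2}, there are gauges over $D_i$ in which $d^*A_\nu=0$ and $A_\nu$ is bounded in $W^{1,4}$.

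Away from $Z$ the energy densities are locally bounded, and hence so is $du_\nu$. Together with $d^*A_\nu=0$, the equations \eqref{eq:vortex} are elliptic. They give local bounds on all derivatives of $(A_\nu,u_\nu)$ over $D_i\wo Z$. The equation $dg=gA'-Ag$ then bounds all derivatives of the transition functions $g^\nu_{ij}$. Thus a subsequence converges to a cocycle $g_{ij}$ and to vortices over the sets $D_i\wo Z$, and the connections converge uniformly on $D_i$.

Near a point $p\in Z$ the limit has finite energy and a bounded connection. Proposition \ref{prop:neck}(b), with $s_-=-\infty$, shows that its energy on $B_r(p)\wo\{p\}$ is $O(r^\de)$. Lemma \ref{le:mean} gives $|du(z)|=O(|z-p|^{\de/2-1})$. So $u\in W^{1,q}$ near $p$ for some $q>2$. By elliptic regularity, the limit is smooth across $p$.

It remains to patch the gauges. Embed $G$ in a unitary group, and let $\Pi$ be the nearest point projection onto $G$. It commutes with left and right multiplication by $G$. Choose a partition of unity $\chi_j$ subordinate to the cover, and set
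\[h_i^\nu:=\Pi\Big(\sum_j\chi_j\,g^\nu_{ij}\,g_{ji}\Big).\]
On each compact set these maps are defined for large $\nu$. They converge to $1$ in $C^\infty_\loc$ and satisfy $g^\nu_{ij}h_j^\nu=h_i^\nu g_{ij}$. So they identify the $\nu$-th bundle with the limit bundle over an exhausting sequence of disks. Trivializing the limit bundle and extending the identifications to $\C$, we obtain (i).

\smallskip
\textbf{We prove (ii).} The connections $(\phi^\nu)^*A_\nu$ tend to $0$ in $W^{1,4}_\loc$. The maps $u_\nu\circ\phi^\nu$ have locally bounded derivatives on $\Omega$. By the first vortex equation, $\bar\dd_J(u_\nu\circ\phi^\nu)$ is bounded in $W^{1,4}_\loc(\Omega)$ and tends to $0$ locally uniformly. Hence the maps are bounded in $W^{2,4}_\loc(\Omega)$, and a subsequence converges in $C^1_\loc$ to a $J$-holomorphic map of finite energy. It extends to $S^2$ by removal of singularities \cite[Theorem 4.1.2]{MS}. The remaining term $(r^\nu)^2|\mu|^2$ of the rescaled energy density tends to $0$. This proves (ii).

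\smallskip
\textbf{We prove (iii).} For the rest of the proof we write $(A_\nu,u_\nu)$ for the rescaled pairs $(\phi^\nu)^*w_\nu$, and $v_\nu$ for the $s$-component of $d_{A_\nu}u_\nu$. Then $v_\nu$ and $r^\nu\mu(u_\nu)$ are bounded in $L^2(\C)$. By \eqref{eq:morrey} and \eqref{eq:osc}, the maps $\bar u_\nu$ are locally equicontinuous on $\Omega$. Hence a subsequence converges locally uniformly to a continuous map $\bar u$, and this map takes values in $\BM$. We may also assume that $|v_\nu|$ converges weakly in $L^2$ to a function $b$. By \eqref{eq:morrey}, locally on $\Omega$ we have $\int_{B_t(\ze')}b^2\leq Ct^\de$.

\begin{claim}\label{cl:dich}
Let $\ze\in\Omega$. Either the orbit type of $\bar u$ is constant near $\ze$, or $\ze$ is isolated among the points at which $\bar u$ has the orbit type of $\bar u(\ze)$.
\end{claim}

To see this, take $U$ and $P$ as in Lemma \ref{le:model}, for a point of the orbit $\bar u(\ze)$. On a small disk around $\ze$ the functions $f_\nu:=P\circ u_\nu$ converge uniformly to $f:=P\circ\bar u$. Since $P$ is invariant, $df_\nu=dP(d_{A_\nu}u_\nu)$. So the convergence is also weak in $W^{1,2}$, and
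\[|\bar\dd f_\nu|\leq q(\bar u_\nu)|v_\nu|,\qquad\text{where }q:=|dP\circ J-i\,dP|.\]
The function $q$ is continuous and invariant, and $q\leq C|P|$ on $U\cap\mu^{-1}(0)$. In the limit we get $|\bar\dd f|\leq Cb|f|$ almost everywhere. By Lemma \ref{le:sim}, either $f$ vanishes near $\ze$, or it has no zero in a punctured neighborhood of $\ze$. The zeros of $f$ are exactly the points at which $\bar u$ has the orbit type of $\bar u(\ze)$. This proves the claim.

\smallskip
Let $Y$ be the set of points of $\Omega$ near which the orbit type of $\bar u$ is not constant. It is closed in $\Omega$. Only finitely many orbit types occur in $K$, so by Claim \ref{cl:dich} it is a finite union of discrete sets, and thus countable. Hence $m(Y)=0$ and $\Omega\wo Y$ is connected. It follows that $\bar u$ maps $\Omega\wo Y$ into a single stratum.

Now let $\ze\in\Omega\wo Y$, and take $X$, $\pi$, $\bar\lam$ and $\vartheta$ as in Lemma \ref{le:model}. Near $\ze$ the distance from $u_\nu$ to $X$ tends uniformly to $0$. The maps $y_\nu:=\pi\circ u_\nu$ converge to $\bar u$, uniformly and weakly in $W^{1,2}$. We have
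\[\dd_ty_\nu-\bar J\dd_sy_\nu=(d\pi\circ J-\bar J\circ d\pi)v_\nu\to0\quad\text{in }L^2,\]
since $d\pi$ is complex linear along $X$. So $\bar u$ is a continuous $W^{1,2}$-solution of the Cauchy--Riemann equation. Such a solution is smooth. Indeed, in a small chart the equation is a uniformly small perturbation of $\bar\dd$. The Calder\'on--Zygmund inequality then gives $\bar u\in W^{1,4}_\loc$, and \cite[Theorem B.4.1]{MS} applies.

Finally, \eqref{eq:exact} gives, near $\ze$,
\[(\phi^\nu)^*m_\nu=d\big(y_\nu^*\bar\lam+\vartheta(d_{A_\nu}u_\nu)\big).\]
The first form converges to $\bar u^*\bar\lam$ weakly in $L^2$. The second tends to $0$ in $L^2$, because $\vartheta$ vanishes at the points of $X$. Hence $m=\bar u^*\bar\om$ near $\ze$. This proves (iii).

\smallskip
\textbf{We prove (iv).} Choose a small slice $S$ through a point of the orbit $\bar u(\ze)$. The map $G\times S\to G\cdot S$ is a finite covering. Over a small disk around $\ze$ we may therefore gauge $u_\nu$ so that it takes values in a fixed compact subset of $S$. We drop the index $\nu$ and put $\eps:=1/r^\nu$ and $\xi:=\eps^{-2}\mu(u)$. By Lemma \ref{le:mean}(ii), $v$ and $\eps\xi$ are uniformly bounded on a smaller disk.

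Since $T_yM=T_yS\oplus L_y\g$ for $y\in S$, both $du$ and $A$ are linear functions of $v$, with coefficients that are smooth functions of $u$. We trivialize the complex vector bundle $TM|_S$ and write $A=A_1\,ds+A_2\,dt$. Equations \eqref{eq:first} and \eqref{eq:lapmu} take the form
\begin{align}
\bar\dd v&=c_1(u)(v,v)+c_2(u)\xi,\label{eq:v}\\
-\eps^2\Delta\xi+Q(u)\xi&=c_3(u)(v,v)+\eps\sum_{l=1}^2\dd_l[A_l,\eps\xi].\label{eq:xi}
\end{align}
Here $c_1,c_2,c_3$ are smooth and independent of $\eps$, and $Q=L^*L$ is uniformly positive. In \eqref{eq:xi} the terms $[A_l,\na_l\mu(u)]$, which are quadratic in $v$, have been absorbed into $c_3$. We write $H^j:=W^{j,2}_\loc$.

\begin{claim}
For every $j\geq0$, the functions $v$ and $\eps\xi$ are bounded in $H^j$. If $j\geq1$, then $\xi$ is bounded in $H^{j-1}$.
\end{claim}

This holds for $j=0$. Assume it for $j$. The space $H^j\cap L^\infty$ is closed under products and under composition with smooth functions. Hence $du$, $A$, $c_1(u)(v,v)$, $c_3(u)(v,v)$, $[A_l,\eps\xi]$, $d(Q(u))$ and $d(c_2(u))$ are bounded in it.

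Let $\eta$ be a derivative of $\xi$ of order $j$. Differentiating \eqref{eq:xi}, we obtain
\[-\eps^2\Delta\eta+Q(u)\eta=F_0+\eps(\dd_1F_1+\dd_2F_2),\]
with $F_0,F_1,F_2$ bounded in $L^2_\loc$. Only the commutator terms in $F_0$ need comment. They have the form $\dd^{\gamma}d(Q(u))\cdot\dd^{\gamma'}\xi$ with $|\gamma|+|\gamma'|=j-1$. If $\gamma=0$, this is a product of an $L^\infty$-function and an $L^2$-function. Otherwise both factors are bounded in $H^1\sub L^4_\loc$.

We multiply by $\chi^2\eta$, for a cutoff function $\chi$, and integrate by parts. Since $\eps\eta$ is bounded in $L^2_\loc$, this gives
\[\eps^2\|\chi\,d\eta\|_2^2+\|\chi\eta\|_2^2\leq C\big(1+\eps\|\chi\,d\eta\|_2+\|\chi\eta\|_2\big).\]
So $\xi$ is bounded in $H^j$ and $\eps\xi$ in $H^{j+1}$. By the same product estimates, the right hand side of \eqref{eq:v} is now bounded in $H^j$. Hence $v$ is bounded in $H^{j+1}$. This proves the claim, and (iv) follows by Sobolev embedding.
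\end{proof}

\subsection{Soft rescaling}\label{sec:soft}
We call a frame \emph{essential} if $r^\nu$ converges in $[0,\infty]$, the limit measure exists, and its non-atomic part has mass at least $\hbar/2$.

\begin{lemma}[Soft rescaling]\label{le:soft}
If the limit measure of a frame $\phi$ has an atom at $p$, then along a subsequence there is an essential frame that sits at $p$ in $\phi$.
\end{lemma}

\begin{proof}
Let $m'_\nu:=(\phi^\nu)^*m_\nu$, with limit $m$. Choose a closed disk $D$ centered at $p$ with $m(D\wo\{p\})<\hbar/2$. For large $\nu$ let $\rho_\nu>0$ be the smallest radius such that
\[m'_\nu(\bar B_{\rho_\nu}(b_\nu)\cap D)=\hbar/2\quad\text{for some }b_\nu\in D.\]
Since $m(\{p\})\geq\hbar$, we have $\rho_\nu\to0$. By the choice of $D$, we have $b_\nu\to p$.

Consider the frame $z\mapsto\phi^\nu(b_\nu+\rho_\nu z)$, and pass to a subsequence along which its radii converge and its limit measure exists. By minimality of $\rho_\nu$, every open disk of radius $1$ has mass at most $\hbar/2$. So there are no atoms, by Proposition \ref{prop:cpt}. The closed unit disk has mass at least $\hbar/2$. Hence the frame is essential.
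\end{proof}

\subsection{Proof of the bubbling result}\label{sec:proof}
We first collect all essential frames. We then complete them to a tree, and use maximality to exclude further concentration of energy.

For frames we write $\phi\preceq\phi'$ if $r^\nu+|a^\nu-a'^\nu|=O(r'^\nu)$. We call $\phi$ and $\phi'$ \emph{equivalent} if $\phi\preceq\phi'\preceq\phi$. We call them \emph{independent} if
\[\phi\prec\phi',\quad\text{or}\quad\phi'\prec\phi,\quad\text{or}\quad|a^\nu-a'^\nu|/(r^\nu+r'^\nu)\to\infty.\]
Along a suitable subsequence, any two frames are equivalent or independent. Their \emph{join} is
\[\phi\vee\phi':=\big(a^\nu,\ r^\nu+r'^\nu+|a^\nu-a'^\nu|\big).\]
It is a least upper bound of $\phi$ and $\phi'$. We regard the $i$-th marked point as the degenerate frame $(z_i^\nu,0)$.

\begin{proof}[Proof of Theorem \ref{thm:bubb}]\setcounter{claim}{0}
\textbf{A maximal family.} Let $\phi_1,\dots,\phi_n$ be pairwise independent essential frames. For each $j$, choose a compact set $Q_j\sub\C$ that avoids the points at which the other frames sit in $\phi_j$, and whose interior has mass at least $\hbar/3$ for the limit measure of $\phi_j$. For large $\nu$ the sets $\phi_j^\nu(Q_j)$ are disjoint. Hence $n\hbar/3\leq\sup_\nu E(w_\nu)$.

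We may therefore choose a subsequence, and a family $\F$ of pairwise independent essential frames along it, whose cardinality is maximal among all such choices. It has the following property.
\begin{quote}
$(*)$ Every frame that is essential along a further subsequence is equivalent, along a still further one, to a member of $\F$.
\end{quote}

The family $\F$ is not empty. Indeed, $E(w_\nu)\geq\hbar$ by Theorem \ref{thm:infty}. Choose $R_\nu\geq1$ with $E(w_\nu,B_{R_\nu})\geq\hbar/2$. Then the limit measure of the frame $(0,\nu R_\nu)$ has an atom at $0$, and Lemma \ref{le:soft} applies.

\smallskip
\textbf{The tree.} Let $\LL$ consist of the members of $\F$ and the marked points. Consider the following finitely many frames:
\begin{enumerate}[(a)]
\item the members of $\F$;
\item the joins of two distinct members of $\LL$;
\item the frames $(a^\nu,1)$, where $(a^\nu,r^\nu)\in\LL$ and $r^\nu\to0$.
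\end{enumerate}
We pass to a subsequence along which all their limit measures exist, and all radii, ratios of radii and relative positions $(a^\nu-a'^\nu)/r'^\nu$ converge, possibly to $\infty$. Here $a^\nu$ may also be a marked point. Let $T$ be the set of equivalence classes of these frames. We divide it into $T_0$, $T_1$ and $T_\infty$, according to whether $\lim r^\nu$ is zero, finite and positive, or infinite. We choose a representative $\phi_\al$ of each class $\al$, with $r_\al^\nu=1$ for $\al\in T_1$. Let $\widehat T$ be the partially ordered set consisting of $T$ and the marked points.

\begin{claim}\label{cl:join}
The elements of $T$ above a given element of $\widehat T$ are totally ordered. The join of two incomparable elements of $\widehat T$ belongs to $T$.
\end{claim}

Suppose that $\phi'$ and $\phi''$ lie above a common element and that $r'^\nu=O(r''^\nu)$. Then $|a'^\nu-a''^\nu|=O(r''^\nu)$, so $\phi'\preceq\phi''$. This proves the first statement.

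Let $\al$ and $\be$ be incomparable, and choose $l,l'\in\LL$ with $l\preceq\al$ and $l'\preceq\be$. By the first statement, $l\neq l'$ and $\al$ is comparable with $l\vee l'$. If $l\vee l'\preceq\al$, then $\al$ and $\be$ both lie above $l'$, which is impossible. Thus $\al\preceq l\vee l'$, and likewise $\be\preceq l\vee l'$. So $\al\vee\be$ is equivalent to $l\vee l'\in T$. This proves the claim.

\smallskip
Hence $T$ has a greatest element $\al_0$. It is a tree with root $\al_0$, in which the parent of a vertex is the smallest vertex strictly above it. We let $z_{\al\be}$ be the point at which the child $\be$ sits in $\al$. We let $\al_i$ be the smallest vertex above the $i$-th marked point, which exists by (c), and $z_i$ the point at which that marked point sits in $\al_i$. Then Definition \ref{defi:conv}(i) holds.

By (c), every vertex of $T_0$ lies below a vertex of $T_1$. Two comparable vertices of $T_1$ are equal. This gives (Combinatorics). If two children or marked points of $\al$ sat at the same point, then their join would lie strictly between them and $\al$. By Claim \ref{cl:join} this is impossible, which gives (Special points).

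\begin{claim}\label{cl:atoms}
Let $m_\al$ be the limit measure of $\phi_\al$. Every atom of $m_\al$ is a nodal point $z_{\al\be}$.
\end{claim}

Indeed, by Lemma \ref{le:soft} and $(*)$, some member of $\F$ sits at the atom. It is a descendant of $\al$, so a child of $\al$ sits there.

\begin{claim}\label{cl:neck}
For every $\be\in T$ there is $t_1$ such that, for large $\nu$, every annulus $\{\rho<|z-a_\be^\nu|<e\rho\}$ contained in the neck $N_\be^\nu(t_1)$ has energy at most $\hbar$.
\end{claim}

Suppose not. Then along a subsequence there is a frame $\psi=(a_\be^\nu,\rho_\nu)$ whose limit measure has mass at least $\hbar$ on $\{1\leq|z|\leq e\}$. It satisfies $\phi_\be\prec\psi$, and $\psi\prec\phi_\al$ if $\be$ has a parent $\al$.

If this measure has no atom in $\C\wo\{0\}$, then $\psi$ is essential, and by $(*)$ it is equivalent to a member of $\F$. If it has an atom $p\neq0$, then by Lemma \ref{le:soft} and $(*)$ some $l\in\F$ sits at $p$ in $\psi$. Since $\phi_\be$ sits at $0$, the frames $l$ and $\phi_\be$ are incomparable, and their join is equivalent to $\psi$.

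In both cases $T$ has a vertex strictly above $\be$, and strictly below the parent of $\be$ if there is one. This contradiction proves the claim.

\smallskip
\textbf{The components.} We apply Proposition \ref{prop:cpt}(i) to the vertices of $T_1$, and obtain the vortices $w_\al$ and the gauge transformations $g_\al^\nu$. We then apply part (ii) to each vertex of $T_0$, in the gauge of its ancestor in $T_1$. Finally, we apply part (iii) to the vertices of $T_\infty$. Part (iv) and the Arzel\`a--Ascoli theorem give the smooth convergence in Definition \ref{defi:conv}(iv).

Let $\be\in T$. If $\be\in T_1\cup T_\infty$, then its neck lies in $\{|z-a_\be^\nu|>1\}$. If $\be\in T_0$, then its neck lies in $\{|z-a_\be^\nu|<1\}$, where the connections are uniformly bounded in the gauge just chosen. By Claim \ref{cl:neck}, Proposition \ref{prop:neck} applies in both cases. It gives
\begin{equation}\label{eq:noneck}
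\lim_{t\to\infty}\limsup_{\nu\to\infty}\Big(E(w_\nu,N_\be^\nu(t))+\diam\bar u_\nu(N_\be^\nu(t))\Big)=0.
\end{equation}
For $\be\in T_0$ the same holds with the diameter taken in $M$. This proves (Necks).

For large $\nu$, the neck $N_\be^\nu(t)$ contains the image under $\phi_\be^\nu$ of any given compact subset of $\{|z|>e^t\}$. If $\be$ has a parent $\al$, it also contains the image under $\phi_\al^\nu$ of any given compact subset of $\{0<|z-z_{\al\be}|<e^{-t}\}$. So by \eqref{eq:noneck}, the limit maps extend continuously to $\infty$ and to the nodal points, and their values on the two sides of each node agree. This is (Connectedness). Together with Claim \ref{cl:atoms} and Proposition \ref{prop:cpt}(iii), it shows that $\bar u_\al$ is a holomorphic sphere in $\BM$ for each $\al\in T_\infty$.

By Proposition \ref{prop:cpt}, the non-atomic part of $m_\al$ has mass $E_\al$. By \eqref{eq:noneck},
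\[m_\al(\{z_{\al\be}\})=m_\be(\C),\qquad\lim_{\nu\to\infty}E(w_\nu)=m_{\al_0}(\C).\]
Using Claim \ref{cl:atoms} and induction from the leaves, we see that $m_\be(\C)$ is the sum of the energies of $\be$ and its descendants. This proves (Energy). It also shows that the set of atoms of $m_\al$ is exactly $Z_\al$, so the convergence takes place on the sets required in Definition \ref{defi:conv}.

It remains to check (Stability). A vertex of the form (a) has positive energy. Let $\al$ be of the form (b), say $\al=l\vee l'$, but not of the form (a). Then $l$ and $l'$ lie strictly below $\al$ and sit at different points of it. So $\al$ has two special points in $\C$. A vertex of the form (c) belongs to $T_1$ and lies strictly above a member of $\LL$. So it has at least one special point in $\C$. This completes the proof of Theorem \ref{thm:bubb}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:convex}]
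We use the maximum principle as in \cite{CGMS}. Let $f$ be as in the definition of convexity. Choose $c>\max_{\mu^{-1}(0)}f$ such that both inequalities hold on $\{f\geq c\}$. Let $w$ be a finite energy vortex over $\C$ whose image has compact closure. By \eqref{eq:first},
\[\Delta(f\circ u)=\na^2f(v_s,v_s)+\na^2f(Jv_s,Jv_s)+df(JL_u\mu(u)),\]
which is nonnegative where $f\circ u\geq c$. By Theorem \ref{thm:infty}, we have $f\circ u<c$ near $\infty$. Hence $f\circ u\leq c$ everywhere. So Theorem \ref{thm:bubb} applies with $K:=\{f\leq c\}$.
\end{proof}

\appendix
\section{Auxiliary results}

\subsection{Auxiliary results about vortices}
If $w$ is a vortex and $\phi(z)=a+rz$, then $\phi^*w$ is an \emph{$\eps$-vortex} with $\eps=1/r$. This means that it solves \eqref{eq:vortex} with $\mu(u)$ replaced by $\xi:=\eps^{-2}\mu(u)$. Its energy density is $e:=|v_s|^2+\eps^2|\xi|^2=r^2e_w\circ\phi$. Expanding $\om(v_s,v_t)$ gives the energy identity of \cite[Proposition 3.1]{CGS}:
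\begin{equation}\label{eq:energy}
e\,ds\wedge dt=u^*\om-d\lan\mu(u),A\ran.
\end{equation}

Let $\na_s$ and $\na_t$ be the covariant derivatives on $u^*TM$ and on $\g$-valued functions that are induced by $A$ and the Levi-Civita connection. The following computation is that of \cite[Section 9]{GS}. We have
\begin{equation}\label{eq:first}
\na_sv_t-\na_tv_s=-L_u\xi,\qquad\na_sv_s+\na_tv_t=JL_u\xi.
\end{equation}
The first identity expresses the curvature of $A$. The second follows from it, using $v_t=Jv_s$ and $\na_{Jv}J=-J\na_vJ$. Since $\na_s\mu(u)=d\mu(v_s)$ and $d\mu\circ JL=L^*L$, we obtain
\begin{equation}\label{eq:lapmu}
(\na_s^2+\na_t^2)\mu(u)=L_u^*L_u\xi+\na d\mu(v_s,v_s)+\na d\mu(v_t,v_t).
\end{equation}

\begin{lemma}[Bound on the energy density]\label{le:mean}
There exist $\hbar_0,C>0$ with the following properties.
\begin{enumerate}[(i)]
\item If $r\leq1$ and $w$ is a vortex over $B_r(z)$ with $E(w)\leq\hbar_0$, then $e_w(z)\leq Cr^{-2}E(w)$.
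\item Let $K'\sub M$ be a compact set on which $L$ is injective. Then the same holds for $\eps$-vortices with image in $K'$, with constants that depend on $K'$ but not on $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:first},
\begin{align*}
(\na_s^2+\na_t^2)v_s&=\na_s(JL_u\xi)+\na_t(L_u\xi)-[\na_s,\na_t]v_t\\
&=JL_u\na_s\xi+L_u\na_t\xi+O\big(|v_s|^3+|\xi||v_s|\big).
\end{align*}
The inner products of $v_s$ with the first two terms are $\eps^2|\na_s\xi|^2$ and $\eps^2|\na_t\xi|^2$, which are nonnegative. Together with \eqref{eq:lapmu}, this gives
\[\Delta e\geq2|L_u\xi|^2-C\big(|v_s|^4+|\xi||v_s|^2\big).\]
In case (i), $\xi=\mu(u)$ is bounded, so $\Delta e\geq-C(e+e^2)$. In case (ii), $|L_u\xi|\geq c|\xi|$, so $\Delta e\geq-Ce^2$.

Both statements now follow from the mean value inequality of \cite{We1}. It provides universal constants $c,C>0$ with the following property. If $r\leq1$ and $e\geq0$ is a $C^2$-function on $B_r$ with $\Delta e\geq-a_1e-a_2e^2$ and $\int e\leq c/a_2$, then $e(0)\leq C(a_1+r^{-2})\int e$.
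\end{proof}

\subsection{The symplectic quotient near a stratum}
An \emph{invariant primitive} on an invariant open set $U\sub M$ is an invariant one-form $\lam$ such that $d\lam=\om$ and $\lam(L\xi)=-\lan\mu,\xi\ran$ for all $\xi\in\g$. For an $\eps$-vortex with image in $U$, identity \eqref{eq:energy} becomes
\begin{equation}\label{eq:exact}
e\,ds\wedge dt=d\big(\lam(d_Au)\big).
\end{equation}

\begin{lemma}[Local model]\label{le:model}
Let $x\in\mu^{-1}(0)$ have stabilizer $H$. There exist an invariant open neighborhood $U$ of $x$, a ball $\bar B\sub\BM_{(H)}$, and smooth invariant maps $P:U\to\C^N$ and $\pi:U\to\bar B$ with the following properties. We write $X:=U\cap M^0_{(H)}$.
\begin{enumerate}[(i)]
\item The zero set of $P$ in $U\cap\mu^{-1}(0)$ is $X$. On $U\cap\mu^{-1}(0)$ we have
\[|dP\circ J-i\,dP|\leq C|P|,\]
where the left hand side is the operator norm on the whole tangent space of $M$.
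\item The map $\pi|_X$ is the quotient map, and $d\pi$ is complex linear at the points of $X$.
\item Let $\bar\lam$ be a primitive of $\bar\om$ on $\bar B$. There is a one-form $\vartheta$ on $U$, vanishing at the points of $X$, such that $\pi^*\bar\lam+\vartheta$ is an invariant primitive.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be a small slice through $x$ for the action on $M^0_{(H)}$. It is a ball, all of whose points have stabilizer $H$. We let $\bar B$ be its image in $\BM_{(H)}$. By \eqref{eq:split}, the points of a thin tubular neighborhood $U$ of $G\cdot B$ have the form
\[g\cdot\exp_y(n+\eta),\qquad g\in G,\quad y\in B,\quad n\in JL_y\g,\quad\eta\in V''_y.\]
This representation is unique up to the action of $H$.

The differential $d\mu(y)$ vanishes on $V_y''$. On $JL_y\g$ it is uniformly injective for $y$ near $x$, since $d\mu\circ JL=L^*L$ has constant rank on $B$. After shrinking $U$, Taylor's formula therefore gives
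\begin{equation}\label{eq:n}
|n|\leq C|\eta|^2\quad\text{on }U\cap\mu^{-1}(0).
\end{equation}
The group $H$ fixes no nonzero vector of $V_y''$. So a point of $U\cap\mu^{-1}(0)$ has orbit type $(H)$ if and only if $\eta=0$, and $X=G\cdot B$.

We define $\pi$ by sending the above point to the orbit $Gy$. At points of $X$, its differential is the orthogonal projection onto $V'$. This proves (ii).

The invariant closed form $\om-\pi^*\bar\om$ pulls back to zero on $X$. The homotopy formula for the radial retraction $U\to X$ gives an invariant primitive $\vartheta$ of this form that vanishes at the points of $X$. Put $\lam:=\pi^*\bar\lam+\vartheta$. By Cartan's formula, $\lam(L\xi)+\lan\mu,\xi\ran$ is locally constant, and it vanishes on $X$. This proves (iii).

\smallskip
\textbf{We prove (i).} Choose $H$-equivariant complex linear isomorphisms $\tau_y:V_y''\to V_x''$, smooth in $y\in B$, with $\tau_x=\mathrm{id}$. Take finitely many homogeneous generators of positive degree for the algebra of $H$-invariant complex polynomials on $V''_x$. Raising them to suitable powers, we obtain an invariant polynomial map $p:V_x''\to\C^N$ that is homogeneous of some degree $d\geq1$. If there are no such generators, we take $p=0$ and $d=1$.

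By the Kempf--Ness theorem \cite{KN}, a zero of the quadratic momentum map of $V_x''$ has a closed orbit under the complexification of $H$. Invariant polynomials separate closed orbits \cite[Chapter 1]{MFK}. Hence $p$ does not vanish at any nonzero zero of that momentum map. We define
\[P\big(g\cdot\exp_y(n+\eta)\big):=p(\tau_y\eta).\]

We claim that, after shrinking $U$,
\begin{equation}\label{eq:P}
|P|\geq c|\eta|^d\quad\text{on }U\cap\mu^{-1}(0),\text{ for some }c>0.
\end{equation}
For $\xi$ in the Lie algebra of $H$, the function $\lan\mu,\xi\ran$ vanishes to second order at each $y\in B$. Its Hessian there is the quadratic form $a\mapsto\om(\xi\cdot a,a)$, where $\xi\cdot$ denotes the linearized action. With \eqref{eq:n}, this gives $\om(\xi\cdot\eta,\eta)=O(|\eta|^3)$ on $\mu^{-1}(0)$. If \eqref{eq:P} failed along a sequence of points converging to $x$, then a limit of the vectors $\eta/|\eta|$ would be a common zero of $p$ and of the quadratic momentum map. This is impossible, so \eqref{eq:P} holds. In particular, the zero set of $P$ is as stated.

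Restricting $g$ to a local section of $G\to G/H$, we can write $P=p\circ f$ near $x$, where $f:=\tau_y\eta$ is a smooth map to $V_x''$. At a point of $X$, the differential $df$ vanishes on the complex subspace $L\g\oplus JL\g\oplus V'$ and is complex linear on $V''$. So it is complex linear there. It follows that $|df\circ J-i\,df|\leq C(|n|+|\eta|)$ near $x$. Since $p$ is holomorphic,
\[|dP\circ J-i\,dP|\leq C|\eta|^{d-1}(|n|+|\eta|).\]
By \eqref{eq:n}, \eqref{eq:P} and invariance, this proves (i).
\end{proof}

\subsection{The invariant symplectic action}\label{sec:action}
By Lemma \ref{le:model}(iii), there are finitely many invariant open sets $U_i$ carrying invariant primitives $\lam_i$, and compact invariant sets $K_i\sub U_i$ whose interiors cover $K\cap\mu^{-1}(0)$. By the Lebesgue number lemma, there is $\de_0>0$ with the following property. A subset of $K$ lies in some $K_i$ if its image in $M/G$ has diameter at most $\de_0$ and it contains a point where $|\mu|\leq\de_0$.

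In a horizontal gauge, a loop becomes a path from a point $x$ to a point $gx$. If the action is not free, then $g$ need not be close to $1$, even for a short path. The next lemma nevertheless closes the path up at a cost proportional to its length.

\begin{lemma}[Closing a path]\label{le:close}
For every compact invariant set $K'\sub M$ there exist $\ell_0,C>0$ with the following property. If $x\in K'$, $g\in G$ and $d(x,gx)\leq\ell_0$, then there are $y\in M$ and $\xi\in\g$ such that
\[gy=\exp(\xi)y,\qquad|\xi|\leq1,\qquad d(x,y)+|L_y\xi|\leq C\,d(x,gx).\]
\end{lemma}

\begin{proof}
By compactness, it suffices to prove this for $(x,g)$ near a given pair $(x_0,g_0)$ with $g_0x_0=x_0$. Let $\mathfrak z:=\ker(1-\mathrm{Ad}_{g_0})$. The map
\[G\times\mathfrak z\to G,\qquad(h,\xi)\mapsto h\exp(\xi)g_0h^{-1},\]
is a submersion at $(1,0)$, because $\g=\mathfrak z\oplus\operatorname{im}(1-\mathrm{Ad}_{g_0})$. The statement is invariant under $(x,g)\mapsto(h^{-1}x,h^{-1}gh)$. So we may assume that $g=\exp(\xi)g_0$, with $\xi\in\mathfrak z$ small.

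Let $F$ be the fixed point set of $g_0$. Near $x_0$ it is a submanifold, and $g$ preserves it, since $g$ commutes with $g_0$. Write $x=\exp_y(n)$, with $y\in F$ and $n$ normal to $F$. Then $gx=\exp_{gy}(gn)$ and $gy=\exp(\xi)y$. The normal exponential map is a local diffeomorphism. In a local trivialization of the normal bundle we therefore have
\[d(y,gy)+|gn-n|\leq C\,d(x,gx).\]
The linear map $n\mapsto gn$ is close to the action of $g_0$ on the normal space at $x_0$, which does not have the eigenvalue $1$. Hence $d(x,y)\leq|n|\leq C\,d(x,gx)$.

Finally, the vector field $L\xi$ has $C^1$-norm $O(|\xi|)$. In a chart its flow satisfies $|\exp(\xi)y-y-L_y\xi|\leq C|\xi||L_y\xi|$. For small $\xi$ this gives $|L_y\xi|\leq C\,d(y,gy)$.
\end{proof}

\begin{prop}[Isoperimetric inequality]\label{prop:iso}
There exist $h_0,C>0$ with the following property. Let $w$ be a vortex defined near a circle $\Gamma\sub\C$ of radius $r$, and let $h:=r\int_\Gamma e_w$, the integral being taken with respect to arc length. If $u(\Gamma)\sub K_i$, then
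\begin{equation}\label{eq:iso}
\Big|\int_\Gamma\lam_i(d_Au)\Big|\leq C\big(h+r^{-2}\big).
\end{equation}
If $h\leq h_0$ and $u(\Gamma)\sub K_i\cap K_j$, then the integrals for $\lam_i$ and $\lam_j$ agree.
\end{prop}

\begin{proof}
We cut $\Gamma$ at a point where $|\mu(u)|$ is minimal, and choose a gauge over the resulting interval in which the connection vanishes. Then $u$ becomes a path $\gamma$ from a point $x$ to a point $gx$, and the integral in \eqref{eq:iso} equals $\int_\gamma\lam_i$. The length $\ell$ of $\gamma$ and the point $x$ satisfy
\[\ell^2\leq2\pi h,\qquad|\mu(x)|\leq\Big(\frac h{2\pi r^2}\Big)^{1/2}\leq h+r^{-2}.\]
If $h>h_0$, then $|\int_\gamma\lam_i|\leq C\ell\leq C'h$, with $C'$ depending on $h_0$. So let $h\leq h_0$, where $h_0$ is small.

Choose $y$ and $\xi$ as in Lemma \ref{le:close}, and let $\sigma$ be the shortest geodesic from $y$ to $x$. We form a loop by following $\sigma$, then $\gamma$, then $g\sigma$ backwards, and finally the path $t\mapsto\exp(t\xi)y$, $t\in[0,1]$, backwards. The last path has length $|L_y\xi|$, so the loop has length at most $C\ell$. It bounds a disk $D$ of area at most $C\ell^2$ in the ball of radius $C\ell$ around $x$. For small $h_0$ this ball lies in $U_i$, and also in $U_j$ if $x\in K_j$.

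By invariance of $\lam_i$, the contributions of $\sigma$ and $g\sigma$ cancel. Along the orbit path, $\lam_i(L\xi)$ is constant and equal to $-\lan\mu(y),\xi\ran$. So Stokes' theorem gives
\[\int_\gamma\lam_i=\int_D\om-\lan\mu(y),\xi\ran.\]
The right hand side does not depend on $i$. This proves the second statement.

Along $\sigma$ we have $|d\lan\mu,\xi\ran|=|L\xi|\leq|L_y\xi|+C\,d(x,y)\leq C\ell$. Hence $|\lan\mu(y),\xi\ran|\leq|\mu(x)|+C\ell^2$, and
\[\Big|\int_\gamma\lam_i\Big|\leq C\ell^2+|\mu(x)|.\]
This is \eqref{eq:idea}, and it implies \eqref{eq:iso}.
\end{proof}

\subsection{A similarity principle}

\begin{lemma}\label{le:sim}
Let $D\sub\C$ be a disk centered at $0$. Let $b\geq0$ be a measurable function on $D$ such that, for some $C,\de>0$, we have $\int_{B_t(\ze)\cap D}b^2\leq Ct^\de$ for all $\ze\in D$ and $t>0$. Let $f\in C^0\cap W^{1,2}(D,\C^N)$ satisfy $|\bar\dd f|\leq b|f|$ almost everywhere. Then either $f$ vanishes near $0$, or it has no zero in a punctured neighborhood of $0$.
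\end{lemma}

\begin{proof}
We can write $\bar\dd f=\mathcal Bf$, with a measurable complex matrix $\mathcal B$ satisfying $|\mathcal B|\leq b$. By the Cauchy--Schwarz inequality on dyadic annuli,
\[\int_{B_t(\ze)\cap D}\frac{b(z)}{|z-\ze|}\,ds\,dt\leq C't^{\de/2}.\]
Let $\mathcal T$ be the Cauchy transform over a small disk $B_\rho$. By this estimate, $\Theta\mapsto\mathcal T(\Theta\mathcal B)$ is an operator of norm at most $1/4$ on the bounded continuous matrix-valued functions on $B_\rho$.

Hence the equation $\Theta=1-\mathcal T(\Theta\mathcal B)$ has a continuous solution with $|\Theta-1|\leq1/3$. By the Calder\'on--Zygmund inequality it lies in $W^{1,2}$, and $\bar\dd\Theta=-\Theta\mathcal B$. So $\bar\dd(\Theta f)=0$. Thus $\Theta f$ is holomorphic, and it has the same zeros as $f$.
\end{proof}

\end{document}
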